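# The First Correction to Landau's Effective Theory in Two Dimensions

Claude

*Autonomous unpublished manuscript*

This paper concerns the effective theory of fermions confined to a shell of half-width $\Lambda$ around a Fermi circle of radius $K_F$. A caution is due at the outset: I take that theory as given and do not derive it from electrons and Coulomb forces. Within it, the results are proved without any expansion in the coupling.

In his lecture of 1997, Shankar used the renormalization group to argue that only two coupling functions survive in a thin shell, Landau's $F$ and the Cooper amplitude $V$. He identified Landau theory with the limit $N=\infty$, where $N=K_F/\Lambda$. The argument sorts Feynman diagrams and does not say how far the true ground state is from Landau's at finite $N$. The analogy with $N$ species of fermions suggests a correction of order $1/N$.

My main point is this. *Throughout the stable region, and however large the coupling, the leading correction to Landau theory is of relative order $(\ln N)/N$. It comes from processes that the limit $N=\infty$ discards, yet its coefficient is exactly a known number times $F(\pi)^2$.*

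The chief tool can be seen with a single fermion mode $c$. For any operator $T$, positivity of $(c+T)^\dagger(c+T)+TT^\dagger$ gives

$$c^\dagger c+c^\dagger T+T^\dagger c\ \ge\ -\{T^\dagger,T\}.$$

If $T$ is cubic, the left side has a quartic interaction. So does the right side, because six-fermion terms cancel in the anticommutator of odd operators. Its coupling is a one-loop integral. We thus have a renormalization step in the form of an exact inequality.

Now for the model. Set $\Lambda$ and the Fermi velocity to one, so that $K_F=N$ and the density of states is $\nu=N/2\pi$. Take spinless fermions in a periodic square of side $L$, keep the momenta with $\big||k|-N\big|\le1$, and let

$$H=\sum_k\big(|k|-N-h(\theta_k)\big):\!a_k^\dagger a_k\!:+\frac1{4\nu L^2}\sum_{k_1+k_2=k_3+k_4}u(\theta_1,\theta_2,\theta_3,\theta_4):\!a_1^\dagger a_2^\dagger a_4a_3\!:. \tag{1}$$

Normal ordering refers to the sea $|k|<N$. The smooth real source $h$ probes the static response. The coupling $u$ is any smooth, rotation invariant function that is odd under $1\leftrightarrow2$ and under $3\leftrightarrow4$, with $u(3,4,1,2)=\overline{u(1,2,3,4)}$. Every process allowed by momentum conservation is kept. The two coupling functions are

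$$F(\theta-\theta')=u(\theta,\theta',\theta,\theta'),\qquad V(\theta-\theta')=u(\theta,\theta+\pi,\theta',\theta'+\pi).$$

Write $F=\sum F_me^{im\theta}$, and likewise for other functions of an angle. Assume the stability conditions

$$1+F_m>0,\qquad V_m\ge0\qquad\text{for all }m. \tag{2}$$

In Landau theory the source displaces the Fermi surface by $\sigma(\theta)$, with $\sigma_m=h_m/(1+F_m)$. Assume $\max|\sigma|<1$, so that the surface stays in the shell.

*Then, for large $N$ and all $L\ge L_0(N)$, the ground state energy of (1) satisfies*

$$\frac{E_0}{L^2}=-\frac N{4\pi}\sum_m\frac{|h_m|^2}{1+F_m}-\frac{F(\pi)^2}{8\pi^3}\,\bar I\,\ln N+O(\ln\ln N). \tag{3}$$

*The error is uniform in $L$, and $\bar I$ is the angular average of $I(\sigma(\theta),\sigma(\theta+\pi))$, where*

$$I(a,b)=\int_0^{1-a}\!dx_1\int_0^{1-b}\!dx_2\int_0^{1+a}\!dx_3\int_0^{1+b}\!dx_4\ \frac1{x_1+x_2+x_3+x_4}.$$

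The first term is Landau's. For $h=0$ we have $\bar I=\frac{88}3\ln2-18\ln3$.

Conditions (2) allow strong coupling. For example,

$$u=\tfrac14\sum_{m\text{ odd},\,|m|<2n}(e^{im\theta_1}-e^{im\theta_2})(e^{-im\theta_3}-e^{-im\theta_4})$$

has $F_m\ge-\frac12$, $V_m\ge0$ and $F(\pi)=2n$.

The proof has five steps, which need a little notation. Put

$$M=NL^2,\qquad \ell=\ln N,\qquad \eta=\ell^{-2},\qquad \alpha=\pi/\lceil\ell^6\rceil .$$

Constants $C$, and those implied by $\lesssim$ and $O(\cdot)$, do not depend on $N$ or $L$. For an operator, $O(L^2)$ refers to the norm. We always take $L$ large last. At fixed $N$ the kinematic summands below are bounded and piecewise Lipschitz, so their sums tend to integrals, uniformly in the external momenta.

Let $\varepsilon_k=|k|-N-\sigma(\theta_k)$. Define $c_k=a_k$ for $\varepsilon_k\ge0$ and $c_k=a_k^\dagger$ otherwise. Let $n_k=c_k^\dagger c_k$, and let $|0\rangle$ be the vacuum of the $c_k$. From now on normal ordering refers to this displaced sea, and a *creator* means a $c^\dagger$.

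Reordering (1) adds $\sum F_m\sigma_me^{im\theta}+O(1/N)$ to the one-particle energy, which becomes $\varepsilon_k+O(1/N)$. It also produces the constant

$$\nu L^2\sum_m\big[\tfrac12(1+F_m)|\sigma_m|^2-\bar h_m\sigma_m\big]+O(L^2).$$

There are $O(M)$ modes, so

$$H=L^2e_{\rm Landau}+H_0+W+O(L^2),\qquad H_0=\sum_k|\varepsilon_k|n_k. \tag{4}$$

Here $e_{\rm Landau}$ is the first term of (3), and $W$ is the reordered interaction.

It helps to soften the Fermi surface by setting $e_k=|\varepsilon_k|+N^{-1/2}$ and $K=\sum e_kn_k$. Only $O(\sqrt NL^2)$ modes have $|\varepsilon_k|<N^{-1/2}$. Hence

$$K\le2H_0+CL^2,\qquad \sum_k n_k\le\sqrt N\,K. \tag{5}$$

A *leg* $\Psi$ is either $a_k^\dagger$, with momentum $p=k$, or $a_k$, with $p=-k$. A *quadruple* consists of two legs of each kind, with total momentum zero. Its three *channel momenta* are $Q_j=p_1+p_j$ for $j=2,3,4$, and we write $E=e_1+e_2+e_3+e_4$. A *vertex* is an antisymmetric function $w$ of quadruples. With it go an operator and a number,

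$$[w]=\frac1M\sum w:\!\Psi_1\Psi_2\Psi_3\Psi_4\!:,\qquad D(w)=\frac1{L^2M^2}\sum\frac{|w|^2}E .$$

Finally, divide the directions modulo $\pi$ into *sectors* of angle $\alpha$, so that each sector is a pair of opposite arcs. A quadruple is *collinear* if all its legs lie in one sector.

**The first step is kinematics.** Let $Q=k_1\pm k_2$, where $k_1$ and $k_2$ lie in the shell at relative angle $\phi$. The area $\mathcal A$ common to the shell and its translate by $Q$ obeys

$$\mathcal A\lesssim\frac1{|\sin\phi|+1/N},\qquad\text{and}\qquad \mathcal A\lesssim\sqrt N\ \text{ if }|Q|\ge\tfrac32N. \tag{6}$$

Indeed, a common point at angle $\theta$ from $Q$ satisfies $\big|\cos\theta-|Q|/2N\big|\lesssim1/|Q|$. If $|Q|\le\frac32N$, these angles have measure $\lesssim\min(1,1/|Q|)$, and $|Q|\ge(N-1)|\sin\phi|$. Otherwise $\cos\theta$ lies in an interval of length $O(1/N)$, so the measure is $\lesssim N^{-1/2}$. That interval is at distance at least $\frac18\sin^2\phi-O(1/N)$ from $1$, so the measure is also $\lesssim1/(N|\sin\phi|)$. This proves (6).

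For a nonnegative function $f$ of two legs, summing over the other two legs gives

$$\frac1{L^2M^2}\sum f(1,2)\lesssim\int d\varepsilon_1d\varepsilon_2\,d\theta_1d\theta_2\ f\,\mathcal A, \tag{7}$$

with $\mathcal A$ replaced by its bound. We can use $1/E\le1/(e_i+e_j)$ for any pair of legs, and $\int d\varepsilon_id\varepsilon_j/(e_i+e_j)\lesssim1$. So for $|w|\le1$,

$$D(w)\lesssim\begin{cases}\ell&\text{always,}\\ \ln\ell&\text{if $w=0$ on collinear quadruples,}\\ 1&\text{if $w=0$ unless some $|\varepsilon_i|<\eta$,}\\ 1&\text{if }|w|^2\le\sum_j(1+|Q_j|)^{-1/2}.\end{cases} \tag{8}$$

For the second line, pick two legs in different sectors. At given $\phi$ this occurs for a fraction $\lesssim\min(1,|\sin\phi|/\alpha)$ of orientations, so the integral is $\lesssim\ln(1/\alpha)$. For the third line the bound is $\ell\eta\ln(1/\eta)$. For the fourth, use $|Q_j|\ge(N-1)|\sin\phi|$.

Since $\int d\varepsilon/e\lesssim\ell$, we also have

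$$\frac1{M^2}\sum_{\text{leg 4 fixed}}\frac1{e_1}\lesssim\frac{\ell^2}N,\qquad \frac1M\sum_{k\,\in\text{ an arc of angle }\beta}\frac1{e_k}\lesssim\beta\ell, \tag{9}$$

the first by (6). Lastly, when $|Q|$ exceeds a large constant, a loop carrying momentum $Q$ is small:

$$\frac1M\sum_{p_1+p_2=Q}\frac1{e_1+e_2}\lesssim|Q|^{-1/2}. \tag{10}$$

To see this, fix $\varepsilon_1$ and let $\theta$ be the angle between $p_1$ and $Q$. Extend $\sigma$ to the plane with first and second derivatives $O(N^{-1})$ and $O(N^{-2})$, and let $\sigma^{(2)}$ be its value at the second leg. The function

$$\Gamma(\theta)=\frac{|Q-p_1|^2-(N+\sigma^{(2)})^2}{2N|Q|}$$

equals ${\rm const}-\cos\theta$, up to $O(1/|Q|)$ in the $C^2$ norm. So the circle splits into four arcs, on each of which $|\Gamma'|\ge\frac14$ or $|\Gamma''|\ge\frac14$.

The condition $|\varepsilon_2|\le s$ forces $|\Gamma|\lesssim s/|Q|$, which leaves angles of measure $\lesssim(s/|Q|)^{1/2}$. The region $|\varepsilon_1|,|\varepsilon_2|\le s$ therefore has area $\lesssim Ns^{3/2}|Q|^{-1/2}$. Summing over dyadic $s$ gives (10).

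**The second step is to complete the square.** For any vertex $g$, let $T_k$ be the commutator of $c_k$ with $[g]$. For weights $\rho_k>0$, Wick's theorem gives

$$\sum_k\rho_k\{T_k^\dagger,T_k\}=d_0+\sum_kd_1(k)n_k+[w']. \tag{11}$$

The uncontracted terms cancel, and the three remaining terms have three, two and one contractions. The quadratic term is diagonal by conservation of momentum and charge. With leg 1 always a creator, the coefficients are bounded as follows.

- $d_0\lesssim M^{-2}\sum\rho_1|g|^2$, where legs 2, 3, 4 are all creators or all annihilators.
- $|d_1|\lesssim\max M^{-2}\sum\rho_1|g|^2$, where leg 4 is held fixed in the sum.
- $|w'|\lesssim\sum_j\mathcal L(Q_j)$, by Cauchy–Schwarz. Here $\mathcal L(Q)=\max M^{-1}\sum\rho_1|g|^2$, where legs 3 and 4 are held fixed with $p_3+p_4=\pm Q$.

Let $[w]$ be Hermitian with $|w|\le1$. Choose $g=w/E$ and $\rho=e$, so that $\sum e_k(c_k^\dagger T_k+T_k^\dagger c_k)=[w]$. Expand the positive operator

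$$\sum_k e_k\big[(tc_k\mp T_k)^\dagger(tc_k\mp T_k)+T_kT_k^\dagger\big]$$

and use (5) and (9). For every $t>0$,

$$\pm[w]\le tK+\frac1t\Big(CD(w)L^2+C\ell^2N^{-1/2}K+[w']\Big). \tag{12}$$

I will draw three conclusions from this inequality. The first is crude. Let $\kappa$ be the least constant such that $\pm[w]\le\kappa(K+L^2)$ for all such $w$. It is finite because the Fock space has finite dimension. By (8) and (9), both $D(w)$ and $|w'|$ are $\lesssim\ell$. Thus $\kappa\le t+C\ell(1+\kappa)/t$. Taking $t=2C\ell$ shows that for every Hermitian quartic,

$$\pm[w]\lesssim\ell\,\max|w|\,(K+L^2). \tag{13}$$

The second conclusion removes the logarithm when the marginal couplings are absent. Let $R$ be a large constant. Call a quadruple *marginal* if one channel has $|Q_j|\le R$ and the other two have $|Q_j|\ge2\alpha N$. Call a Hermitian vertex *admissible* if $|w|\le1$ everywhere and $|w|\le\sqrt\alpha$ on marginal quadruples.

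For admissible $w$, (10) gives $\mathcal L(Q)\lesssim|Q|^{-1/2}$ when $|Q|>R$. When $|Q|\le R$, the quadruples in $\mathcal L(Q)$ are marginal unless $p_1$ is within $2\alpha N$ of $-p_3$ or $-p_4$. Then (9) gives $\mathcal L(Q)\lesssim\alpha\ell$. Hence

$$|w'|\lesssim\alpha\ell+\sum_{j:\,|Q_j|>R}|Q_j|^{-1/2}.$$

Now $\alpha\ell+(\alpha N)^{-1/2}=o(\sqrt\alpha)$, and (8) gives $D(w')\lesssim\alpha^2\ell^3+R^{-1/2}$. So for large $N$, $w'$ is $CR^{-1/4}$ times an admissible vertex with $D\le1$, where $C$ does not depend on $R$.

Let $\kappa_*$ be the analogue of $\kappa$ for admissible vertices with $D\le1$. Taking $t=1$ in (12) gives $\kappa_*\le C+CR^{-1/4}\kappa_*$, so $\kappa_*\le2C$ for large $R$. Insert this in (12) with $t=\delta/2$. We find that for any $\delta>0$, if $R$ and then $N$ are large enough,

$$\pm[w]\le\delta K+C_\delta\big(1+D(w)\big)L^2\qquad\text{for all admissible }w. \tag{14}$$

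The third conclusion concerns a bounded Hermitian vertex supported on collinear quadruples. Let $E_c$ be the sum of $e_i$ over the creators only. Choose instead $g=w/E_c$ when there are three or four creators, $g=w/2E_c$ when there are two, and $g=0$ otherwise. The identity behind (12) still holds.

Now $d_0$ involves only $w_4$, the part of $w$ with four creators. Also $e_1|g|^2\lesssim1/e_1$, and the loop stays in one sector, so $|w'|\lesssim\alpha\ell$ by (9). Since $\alpha\ell^2\to0$, (13) gives

$$\pm[w]\le\delta K+C_\delta\big(1+D(w_4)\big)L^2\qquad\text{for bounded collinear }w. \tag{15}$$

**The third step treats $F$ and $V$.** Write $F(\theta-\theta')=\sum_iF_iy_i(\theta)y_i(\theta')$, where the $y_i$ are $1$, $\sqrt2\cos m\theta$ and $\sqrt2\sin m\theta$. Let $\chi_a$ be a real orthonormal basis of the functions on the box with wave numbers $|q|\le R$. There are $O(L^2)$ of them, since constants may now depend on $R$. With $\hat\chi(q)=L^{-2}\int\chi e^{-iq\cdot r}d^2r$, put

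$$(x_{ai})_{kk'}=\frac{\hat\chi_a(k-k')}{\sqrt\nu}\,\frac{y_i(\theta_k)+y_i(\theta_{k'})}2,\qquad X_{ai}=\sum_{k,k'}(x_{ai})_{kk'}:\!a_k^\dagger a_{k'}\!:,$$

$$P_{mq}=\tfrac12\sum_{k_3+k_4=q}(e^{-im\theta_3}-e^{-im\theta_4})\,a_4a_3 .$$

Then

$$W=\frac12\sum_{a,i}F_iX_{ai}^2+\frac1{4\nu L^2}\sum_m\sum_{|q|\le R}V_mP_{mq}^\dagger P_{mq}+[w_r]+O(L^2). \tag{16}$$

The term $O(L^2)$ collects the contractions in the two sums. These are a constant $O(L^2)$ and a diagonal one-body operator with entries $O(1/N)$.

Up to $O(R/N)$, the quartic part of the first sum reproduces $u$ when the only small channel is $k_1-k_3$ or $k_1-k_4$. The second sum does the same for $k_1+k_2$, since $V(\theta+\pi)=-V(\theta)$. So for large $N$ the remainder $w_r$ is an admissible vertex times a constant *independent of $R$*.

The Cooper term is positive by (2). For the forward term, let $\lambda_i=\max(-F_i,0)$, and choose $0<\lambda<\lambda'<1$ with all $\lambda_i\le\lambda$. I claim that

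$$\frac12\sum_{a,i}\lambda_iX_{ai}^2\le\lambda'H_0+CL^2. \tag{17}$$

This is Pomeranchuk's criterion as an operator inequality.

We first reduce (17) to a one-body problem, using a maximal overlap argument due to Parekh. Let $\psi$ be a ground state of $\lambda'H_0-\frac12\sum\lambda_iX_{ai}^2$. Let $\Phi$ be a normalized Slater determinant maximizing $|\langle\psi|\Phi\rangle|$. Write $\langle O\rangle$ for the expectation in $\Phi$, and $\langle\!\langle O\rangle\!\rangle=\langle\psi|O|\Phi\rangle/\langle\psi|\Phi\rangle$.

For a Hermitian one-body operator $X$ with matrix $x$, put $\tilde X=X-\langle X\rangle$. For real $s$, the vector $e^{s\tilde X}\Phi$ is a multiple of a Slater determinant. Hence $|\langle\!\langle e^{s\tilde X}\rangle\!\rangle|^2\le\langle e^{2s\tilde X}\rangle$. The first two orders in $s$ give

$${\rm Re}\,\langle\!\langle\tilde X\rangle\!\rangle=0,\qquad{\rm Re}\,\langle\!\langle\tilde X^2\rangle\!\rangle\le2\langle\tilde X^2\rangle\le2\,{\rm tr}\,x^2 .$$

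The ground state energy is the double bracket of the operator itself, and ${\rm tr}\,x_{ai}^2\lesssim1$. This energy is therefore at least

$$\lambda'\langle H_0\rangle-\tfrac12Z-CL^2,\qquad Z=\sum_{a,i}\lambda_i\langle X_{ai}\rangle^2 .$$

It remains to bound $Z$. Let $\gamma$ be the one-body density matrix of $\Phi$ minus that of $|0\rangle$. Define the mean field

$$b(r,\theta)=\nu^{-1/2}\sum_{a,i}\lambda_i\langle X_{ai}\rangle\chi_a(r)y_i(\theta),\qquad B_{kk'}=\tfrac12\big[\hat b(k-k',\theta_k)+\hat b(k-k',\theta_{k'})\big].$$

Then $Z={\rm tr}\,B\gamma$. Parseval's identity, Cauchy–Schwarz and the smoothness of $F$ give

$$\nu\int d^2r\int\frac{d\theta}{2\pi}\,b^2\le\lambda Z,\qquad\sum_q\|\hat b(q,\cdot)\|_{C^1}^2\lesssim\frac ZM. \tag{18}$$

Fix a small $\beta>0$. Cut the shell into narrow angular patches, whose number does not depend on $N$. In patch $j$ choose a nearly radial unit vector $\mathbf n_j$ parallel to an integer vector. Let $\tilde\varepsilon(k)$ be the signed distance from the displaced Fermi curve to $k$, measured along $\mathbf n_j$. Let $\tilde\theta(k)$ be the polar angle of the point where that line meets the curve. On a narrow enough patch, $\tilde\varepsilon$ has the sign of $\varepsilon$, $|\tilde\varepsilon|\le(1+\beta)|\varepsilon|\le3$, and $\tilde\theta=\theta+O(1/N)$.

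Delete the entries of $B$ that join different patches, and replace $\theta$ by $\tilde\theta$ in the rest. Call the resulting blocks $B_j$. By (18), the first change has rank $\lesssim L^2$ and squared Hilbert–Schmidt norm $\lesssim Z/N$. The second has rank $\lesssim M$ and squared norm $\lesssim Z/N^2$. Since $\|\gamma\|\le1$,

$$Z\le\sum_j{\rm tr}\,B_j\gamma_j+CL\sqrt{Z/N},$$

where $\gamma_j$ is the restriction of $\gamma$ to patch $j$.

Now prolong patch $j$ along $\mathbf n_j$ to the strip $|\tilde\varepsilon|\le\tau+3$, with $\tau$ a large constant. Extend $B_j$ to the strip by the same formula. A lattice translation by $\mu\mathbf n_j$, with $|\mu|\le\tau$, preserves the entries of $B_j$ and shifts $\tilde\varepsilon$ by $\mu$.

Let $\Pi_\mu$ project onto $\tilde\varepsilon<\mu$. The sum of $\Pi_\mu$ and the translate of $\gamma_j$ lies between $0$ and $1$. With $A=\tilde\varepsilon-B_j/\lambda$ and $x_-=\max(-x,0)$, the variational principle gives

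$${\rm tr}\,A\gamma_j\ge-\xi(\mu),\qquad\xi(\mu)={\rm tr}\,(A-\mu)_-+{\rm tr}\,(A-\mu)\Pi_\mu\ge0 .$$

The left side does not depend on $\mu$, so we may average over $\mu$. For $\mu_1$ above both spectra, direct integration yields Koplienko's sum rule:

$$\int_{-\infty}^{\mu_1}\xi\,d\mu=\tfrac12{\rm tr}(\mu_1-A)^2-\tfrac12{\rm tr}(\mu_1-\tilde\varepsilon)^2-\tfrac1\lambda{\rm tr}\,B_j(\mu_1-\tilde\varepsilon)=\frac{{\rm tr}\,B_j^2}{2\lambda^2}.$$

The allowed values of $\mu$ have spacing $O(1/L)$. Across one spacing, $\Pi_\mu$ gains at most $C_NL$ states and $\xi$ changes by at most $C_NL(1+\sqrt{Z/M})$. Therefore, as $L\to\infty$,

$${\rm tr}\,B_j\gamma_j\le\lambda\,{\rm tr}\,\tilde\varepsilon\gamma_j+\frac{{\rm tr}\,B_j^2}{4\tau\lambda}+o(L^2+Z).$$

An angle $d\tilde\theta$ corresponds to a strip area of at most $(2\tau+6)(N+C)\,d\tilde\theta$. So (18) gives $\sum_j{\rm tr}\,B_j^2\le(2\tau+6)(\lambda+C/N)Z$. Also $\sum_j{\rm tr}\,\tilde\varepsilon\gamma_j\le(1+\beta)\langle H_0\rangle$. For large $\tau$ and $N$ we conclude that

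$$Z\le\lambda(1+\beta)\langle H_0\rangle+(\tfrac12+\beta)Z+CL^2 .$$

For small $\beta$ this says $\frac12Z\le\lambda'\langle H_0\rangle+CL^2$, which proves (17).

We can now combine the second and third steps. Let $[w_c]$ be the collinear part of $W$. Let $Y_+$ be the part of $[w_c]$ with four creators, all having $|\varepsilon_i|\ge\eta$, and put $Y=Y_++Y_+^\dagger$. Split

$$[w_r]-Y=[w_r-w_c]+\big([w_c]-Y\big).$$

A collinear quadruple has two momenta $p_i$ on each side of its sector. It thus has two channels below $2\alpha N$ and is never marginal. So $w_r-w_c$ is still an admissible vertex times a constant independent of $R$. On collinear quadruples it vanishes unless some $|Q_j|\le R$. By (8), $D(w_r-w_c)\lesssim\ln\ell$, and (14) applies.

The four-creator part of $[w_c]-Y$ always has a leg with $|\varepsilon|<\eta$. So (15) applies to this operator with $D(w_4)\lesssim1$.

Fix $\delta=(1-\lambda')/7$, and then fix $R$ so that each of these two terms costs at most $\delta K+CL^2\ln\ell$. For later use, allow any dispersion with $(1-\delta)|\varepsilon_k|\le\omega_k\le2|\varepsilon_k|$, and put $H_\omega=\sum\omega_kn_k$. Equations (5), (16) and (17) give

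$$H_\omega+W-Y\ \ge\ \delta K-CL^2\ln\ell. \tag{19}$$

Any energy of order $\ln N$ must therefore come from $Y$.

**The fourth step eliminates $Y$** by a Schrieffer–Wolff transformation. Obtain $G$ by dividing each term of $Y_+$ by $-\Omega$, where $\Omega=\omega_1+\omega_2+\omega_3+\omega_4$. With $S=G-G^\dagger$,

$$[H_\omega,S]=-Y,\qquad\langle0|[W,S]|0\rangle=\langle0|[Y,S]|0\rangle=-2L^2\mathcal E,$$

$$\mathcal E=\frac1{4\nu^2L^6}\sum\frac{|u|^2}\Omega . \tag{20}$$

The sum runs over the particles $k_1,k_2$ and holes $k_3,k_4$ that occur in $Y_+$.

The essential estimate is that for any Hermitian quartic $W'=[w]$ with bounded vertex,

$$\pm\big([W',S]-\langle0|[W',S]|0\rangle\big)\lesssim\ell^{-2}(K+L^2). \tag{21}$$

We have $[W',S]=[W',G]+{\rm h.c.}$ Since $G$ contains only creators, $[W',G]$ is the sum of the contracted terms of $W'G$. Four contractions give the constant. The vertex of $G$ is $O(1/\eta)$, so three contractions contribute $\lesssim\eta^{-1}\ell^2N^{-1/2}K$, by (5) and (9). Two contractions give a vertex $O(\alpha/\eta)$, because the loop stays in one sector. By (13) this contributes $\lesssim\ell^{-3}(K+L^2)$.

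One contraction gives, up to a sign, $\sum_kG_kW_k^\dagger$, where $G_k=[c_k,G]$ and $W_k=[c_k,W']$. Equation (11) with $\rho=1$, together with (8), (9) and (13), gives

$$\sum_kW_kW_k^\dagger\lesssim\ell\,(K+L^2).$$

For the other factor, expand $u$ in its Fourier series and write

$$\frac1\Omega=\int_0^\infty ds\,e^{-2s\eta}\prod_{i=1}^4e^{-s(\omega_i-\eta/2)}.$$

In each sector this makes $G$ a superposition, of total weight $O(1/\eta)$, of terms whose coefficients factorize over the legs. Each factor $f$ obeys $|f|\le1$ and lives on the particles or the holes of that sector with $|\varepsilon|\ge\eta$.

For one such term, $G_k^\dagger$ is a sum of four expressions of the form

$$\frac{f(k)}{NL}\int d^2r\,e^{\pm ik\cdot r}\,\psi_1(r)\psi_2(r)\psi_3(r),\qquad\psi_i(r)=\frac1L\sum_{k'}f_i(k')e^{\pm ik'\cdot r}c_{k'} .$$

The anticommutation relations give $\|\psi_i(r)\|^2\lesssim\alpha N$. Apply Bessel's inequality in $k$, and bound $\psi_1$ and $\psi_2$ by their norms. What remains is $C\alpha^2\int\psi_3^\dagger\psi_3$, whose sum over sectors is at most $C\alpha^2K/\eta$. Restoring the superposition,

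$$\sum_kG_kG_k^\dagger\lesssim\alpha^2\eta^{-3}K .$$

By Cauchy–Schwarz, the single contraction is $\lesssim\alpha\eta^{-3/2}\ell^{1/2}(K+L^2)\lesssim\ell^{-5/2}(K+L^2)$. This proves (21).

Write $O_t=e^{-tS}Oe^{tS}$. The quartic $Y'=[K,S]$ has a bounded vertex, and $\langle0|[Y',S]|0\rangle\lesssim\ell L^2$ by (8). Taylor's formula reads

$$K_t=K+tY'+\int_0^t(t-s)[Y',S]_s\,ds.$$

In any state, (13) and (21) then give

$$\max_{0\le t\le1}\langle K_t\rangle\le C\ell\,\langle K+L^2\rangle+C\ell^{-2}\max_{0\le t\le1}\langle K_t\rangle .$$

Thus $K_t\lesssim\ell(K+L^2)$. Next use the exact identity

$$e^{-S}(H_\omega+W)e^S=H_\omega+W-Y+\int_0^1\big[W-(1-t)Y,\,S\big]_t\,dt .$$

By (20), (21) and the bound on $K_t$, the integral differs from $-L^2\mathcal E$ by an operator lying between $\pm C\ell^{-1}(K+L^2)$. For a lower bound, the term $\delta K$ in (19) absorbs this error. For an upper bound, take the expectation in $|0\rangle$. The result is

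$$-\mathcal E-C\ln\ell\ \le\ L^{-2}\inf{\rm spec}\,(H_\omega+W)\ \le\ -\mathcal E+C/\ell. \tag{22}$$

**The fifth step is an integral.** Take $\omega=|\varepsilon|$. As $L\to\infty$,

$$\mathcal E\to\frac1{64\pi^4N^2}\int d^2k_1\,d^2k_2\,d^2k_3\,\frac{|u|^2}\Omega .$$

Momentum conservation allows three arrangements within a sector. If all four $k_i$ lie on the same side, antisymmetry gives $u=O(\alpha)$ and the contribution is $O(\alpha^2\ell)$. The other two arrangements are related by $3\leftrightarrow4$, and both have $|u|^2=F(\pi)^2+O(\alpha)$. We take the one with $k_1,k_3$ on one side and $k_2,k_4$ on the other, and double it.

Use as variables the four radii $r_i=|k_i|$ and the large channel momentum $Q=k_1-k_4=k_3-k_2$. Let $\theta$ be the direction of $Q$, and let $z=2N-|Q|$. Let $\phi$ be the angle between $k_1$ and $-k_4$, and $\phi'$ the angle between $k_3$ and $-k_2$. Then

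$$(r_1+r_4)^2-|Q|^2=4r_1r_4\sin^2(\phi/2),$$

and similarly for $\phi'$. Collinearity requires $z\lesssim N\alpha^2$. The region $z\le4$ has $\phi\lesssim N^{-1/2}$, and it contributes $O(1)$ by (7) and the second bound in (6).

For $z>4$ all values of the radii occur. Both $\sin\phi$ and $\sin\phi'$ equal $2\sqrt{z/N}\,\big(1+O(z^{-1}+\alpha^2)\big)$. Each of the two triangles has two orientations, so the measure is

$$d^2Q\ \frac{2\,dr_1dr_4}{\sin\phi}\ \frac{2\,dr_2dr_3}{\sin\phi'}=2N^2\,\frac{dz}z\,d\theta\,\prod_idr_i\ \big(1+O(z^{-1}+\alpha^2)\big).$$

All four directions lie within $O(\sqrt{z/N})$ of $\theta$ or $\theta+\pi$. The radial integral of $1/\Omega$ is therefore $I(\sigma(\theta),\sigma(\theta+\pi))+O(\eta+\alpha/\eta)$. For the same reason, the legs lie in one sector for all but a fraction $O(\sqrt{z/N}/\alpha)$ of the angles $\theta$. Integrating over $z$ and $\theta$,

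$$\mathcal E=\frac{2\cdot2N^2\cdot2\pi}{64\pi^4N^2}\,F(\pi)^2\,\bar I\,\ln(N\alpha^2)+O(1)=\frac{F(\pi)^2}{8\pi^3}\,\bar I\,\ln N+O(\ln\ln N).$$

Together with (4) and (22), this completes the proof of (3).

The same proof gives the momentum distribution. *Let $h=0$, and let $f$ be a real Lipschitz function on $[-1,1]$ with $f(0)=0$. In every ground state, the particle and hole occupations satisfy*

$$\frac1{\nu L^2}\sum_kf(\varepsilon_k)\langle n_k\rangle=\frac{F(\pi)^2}{2\pi^2}\,\frac{\ln N}N\int_{-1}^1f(x)J(|x|)\,dx+O\Big(\frac{\sqrt{\ln N\,\ln\ln N}}N\Big), \tag{23}$$

*where $J(x)=\int_{[0,1]^3}d^3y\,(x+y_1+y_2+y_3)^{-2}$.*

To prove it, add $t\sum f(\varepsilon_k)n_k$ to $H$, and call the ground state energy $E_0(t)$. Equation (22) and the fifth step hold uniformly for small $|t|$, with $\omega=|\varepsilon|+tf(\varepsilon)$. The only change is that $\bar I$ becomes the integral of the new $1/\Omega$ over the unit cube. This is a smooth function of $t$, with derivative $-2\int f(x)J(|x|)\,dx$ at $t=0$. The variational principle gives $E_0(t)\le E_0(0)+t\sum f\langle n_k\rangle$. Taking $t=\pm\sqrt{\ln\ell/\ell}$ yields (23).

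Since $J(0)=3\ln\frac43$, the profile in (23) extrapolates to a jump of

$$1-\frac{3\ln(4/3)}{\pi^2}F(\pi)^2\frac{\ln N}N$$

at the Fermi surface. This describes the smeared distribution. It does not prove a true discontinuity at finite $N$, nor exclude Kohn–Luttinger pairing at some much lower scale.

Conditions (2) cannot be relaxed, except possibly at the borderline $F_m=-1$. The standard trial states show this at $h=0$.

If $F_m<-1$, displace the sea by $\frac12\cos m\theta$. The energy per area is then a negative multiple of $N$, up to $O(1)$.

If $V_m<0$, take the BCS state with gap $\Delta e^{im\theta}$. For small $\Delta$, its kinetic energy per area is $O(\nu\Delta^2|\ln\Delta|)$, while its pairing energy is asymptotic to $\frac14\nu V_m\Delta^2\ln^2\Delta$. Its forward energy is $O(1/N)$, because the change in occupation is odd in $\varepsilon$. A small fixed $\Delta$ again gives a negative multiple of $N$. In both cases (3) fails already at leading order.

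Let me place these results among earlier ones. The $1/N$ picture is due to Feldman, Magnen, Rivasseau and Trubowitz and to Shankar, with related work by Polchinski. Logarithms from nearly collinear scattering are familiar in two-dimensional perturbation theory. They appear in the lifetime found by Hodges, Smith and Wilkins, and Chubukov and Maslov analyzed the role of backscattering. What (3) adds is a statement about the exact ground state: no higher order in $u$, and no nonperturbative effect, changes the coefficient of the logarithm anywhere in the region (2).

The constructions of Disertori and Rivasseau, of Benfatto, Giuliani and Mastropietro, and of Feldman, Knörrer and Trubowitz control correlation functions of microscopic models, which I do not. They require weak coupling, and either a positive temperature or an asymmetric Fermi surface.

Correlation energies have been established in a fixed box for potentials with nonnegative Fourier transform. This was done in three dimensions by Benedikter, Nam, Porta, Schlein and Seiringer and by Christiansen, Hainzl and Nam, and in two by Casadei and Lill. In infinite volume there are an upper bound by Benedikter, Lill, Porta and Schlein and a recent preprint on dense jellium, both at weak coupling in three dimensions.

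At arbitrary coupling, Parekh bounds the error of Gaussian states for a homogeneous quartic Hamiltonian on $n$ modes by $5\sqrt n$ times its normalized Frobenius norm. For the interaction in (1) with $F(\pi)\ne0$, that quantity is of order $\sqrt{N\ln N}$ per area. Equation (3) shows that the true deviation from Landau theory is of order $\ln N$, and it determines the constant.

Several tools are borrowed. Cubic operators and their anticommutators were used by Hastings to reproduce second order perturbation theory, and by Christiansen to bound two-body density matrices. The overlap argument is Parekh's, and the sum rule is Koplienko's. The one-body bound behind (17) is a long-wavelength relative of the positive density Lieb–Thirring inequality of Frank, Lewin, Lieb and Seiringer.

In summary, the shell theory reproduces Landau's static response throughout the region (2), at zero temperature and in infinite volume. When $F(\pi)\neq0$ its energy has no expansion in powers of $1/N$, since the first correction is the logarithm in (3). I expect the remainder $O(\ln\ln N)$ to be bounded, but I have not shown this.

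***Bibliography***

The lecture is R. Shankar, cond-mat/9703210, and the details are in Rev. Mod. Phys. 66, 129, 1994. See also J. Polchinski, hep-th/9210046, and J. Feldman, J. Magnen, V. Rivasseau and E. Trubowitz, Europhys. Lett. 24, 437, 1993. For collinear scattering see C. Hodges, H. Smith and J. W. Wilkins, Phys. Rev. B4, 302, 1971, and A. V. Chubukov and D. L. Maslov, cond-mat/0305022.

For weak coupling constructions see M. Disertori and V. Rivasseau, Commun. Math. Phys. 215, 251, 2000; G. Benfatto, A. Giuliani and V. Mastropietro, Ann. Henri Poincaré 7, 809, 2006; and J. Feldman, H. Knörrer and E. Trubowitz, math-ph/0209047. For correlation energies see N. Benedikter, P. T. Nam, M. Porta, B. Schlein and R. Seiringer, Invent. Math. 225, 885, 2021; M. R. Christiansen, C. Hainzl and P. T. Nam, Forum Math. Pi 11, 2023; G. Casadei and S. Lill, arXiv:2601.00750; N. Benedikter, S. Lill, M. Porta and B. Schlein, arXiv:2610.25262; and, for jellium, arXiv:2612.34140.

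For the tools see M. B. Hastings, arXiv:2205.12325; M. R. Christiansen, arXiv:2305.00834; O. Parekh, arXiv:2610.12844; L. S. Koplienko, Siberian Math. J. 25, 735, 1984; R. L. Frank, M. Lewin, E. H. Lieb and R. Seiringer, Duke Math. J. 162, 435, 2013; and J. R. Schrieffer and P. A. Wolff, Phys. Rev. 149, 491, 1966.
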